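\documentclass[fleqn,a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\opt}{\mbox{\textsc{Opt}}}

\begin{document}

\title{The Deterministic Competitive Ratio of the\\
  Sorting Buffer Problem is $\Theta(\sqrt{\log k})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study deterministic online algorithms for the sorting buffer
  problem. Colored items pass through a buffer of size~$k$ on their
  way to a server, and the buffer is used to reorder them so that the
  server changes color as rarely as possible. Since 2011, the best
  competitive ratio has been known to lie between
  $\Omega(\sqrt{\log k/\log\log k})$ and~$O(\sqrt{\log k})$. For the
  generalization to~$m$ servers, which also contains paging, the gap
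  was much wider, with an upper bound of~$O(\min\{m^2\log k,mk\})$.

  We close both gaps. We prove a lower bound
  of~$\Omega(\sqrt{\log k})$ for a single server, and we give an
  $O(m+\sqrt{\log k})$-competitive algorithm for~$m$ servers. Hence,
  the deterministic competitive ratio is~$\Theta(m+\sqrt{\log k})$
  for all~$m$ and~$k$.
\end{abstract}

\section{Introduction}

An instance of the {\em sorting buffer} problem, also called
reordering buffer management, is a sequence of~$n$ items with~$C$
distinct colors. At time~$t=1,\dots,n$, the $t$-th item enters a
buffer of size~$k$. The scheduler may then \emph{switch} the server to
other colors, at cost one per switch, and may serve buffered items
that have the color of the server. At most~$k-1$ items may stay behind,
so that the next one can enter. After time~$n$, all remaining items
must be served. In the {\em generalized} problem there are~$m$
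servers, and an item can be served by any server that has its color.
The case~$k=1$ is paging with a cache of size~$m$.

We write $\opt$ both for an optimal offline schedule and for its
cost. The servers have no color at the start, so~$\opt\ge C$. An online
algorithm learns about an item when it enters the buffer. It is
$\alpha$-competitive if its cost is at most~$\alpha\cdot\opt$ plus a
constant that depends only on~$k$ and~$m$.

The problem arises wherever a change of context is expensive and a
limited number of requests can be held back, for instance in paint
shops, rendering pipelines and storage systems~\cite{RSW02}. In these
settings, requests usually become known only shortly before they must
be served.

\subsection{Previous work}

R\"acke, Sohler, and Westermann~\cite{RSW02} introduced the problem
and gave a deterministic $O(\log^2 k)$-competitive algorithm. Englert
and Westermann~\cite{EW05} lowered the ratio to~$O(\log k)$, and
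Avigdor-Elgrabli and Rabani~\cite{AR15} to~$O(\log k/\log\log k)$.
The best bounds so far are due to Adamaszek, Czumaj, Englert, and
R\"acke~\cite{ACER22}. They gave an $O(\sqrt{\log k})$-competitive
algorithm and a lower bound of~$\Omega(\sqrt{\log k/\log\log k})$. The
gap between the two has remained open. The randomized ratio, in
contrast, is known to be~$\Theta(\log\log k)$~\cite{ACER22,AR13b}.

Chan, Megow, Sitters, and van Stee~\cite{CMSS} studied the offline
problem. They proved that it is NP-hard, gave a constant approximation
that uses a larger buffer, and showed that Longest Forward
Distance~(LFD) performs poorly. A constant approximation without extra
space followed in~\cite{AR13a}.

The generalized problem was also defined in~\cite{CMSS}, where only its
offline complexity is considered. Azar, Englert, Gamzu, and
Kidron~\cite{AEGK14} gave a deterministic online algorithm with
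ratio~$O(\min\{m^2\log k,mk\})$, which is the best deterministic bound
that we are aware of. A lower bound of~$m$ is inherited from
paging~\cite{ST85}. Englert, R\"acke, and Stotz~\cite{ERS19} gave a
randomized $O(\log m\,(\log m+\log\log k))$-competitive algorithm.

\subsection{Our results}

We prove that every deterministic online algorithm has competitive
ratio~$\Omega(\sqrt{\log k})$. This matches the algorithm
of~\cite{ACER22} and settles the deterministic ratio of the sorting
buffer problem up to a constant factor.

Our construction resembles the instances of Chan et
al.~\cite{CMSS}. In their hardness proof, the buffer has a main part
that is filled with large groups of items, and a small extra part in
which the optimum collects colors that keep returning. In their
instance for LFD, the optimum gains such space by serving early a color
that the algorithm keeps. It then pays once for each returning color,
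while the algorithm pays for every return. Our construction is
adaptive, so that it works against any algorithm. Our optimum serves an
$O(1/q)$ fraction of the groups early, and the space that it gains
lets the average color return~$\Omega(q)$ times. With~$R$ different
group sizes, this is possible for~$q\approx\sqrt R$. A trade-off of
this kind, with colors that return in groups of growing size, also
underlies the lower bound in~\cite{ACER22}.

The obstacle is that the group of a returning color must be larger than
its previous group by a factor polynomial in~$R$. Otherwise, the old
groups take up too much of the optimum's buffer. Using only powers of
this factor leaves~$R=\Theta(\log k/\log\log k)$ sizes. Our new
ingredient is to use all powers of two and to enforce the gap for each
color separately. When the algorithm concentrates on some sizes, the
adversary stops sending these sizes and the ones just above them. A
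short potential argument shows that colors still return often enough.

For the generalized problem, we give a deterministic
$O(m+\sqrt{\log k})$-competitive algorithm and a matching lower
bound. So the difficulties of paging and of buffering add up and do not
multiply. In particular, the ratio is~$\Theta(m)$, as for paging,
whenever~$m\ge\sqrt{\log k}$. The batches and charges in our algorithm
follow the single-server algorithm of~\cite{ACER22}, and charging our
cost to upcoming switches of the optimum goes back to~\cite{EW05}. What
is new is the treatment of the largest colors, which the optimum may
keep on its servers for free.

\paragraph{Organization.} Section~\ref{sec:lower} contains the lower
bounds. In Section~\ref{sec:upper}, we describe and analyze the
algorithm for~$m$ servers. Section~\ref{sec:open} lists open problems.

\section{Lower bounds}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
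  Every deterministic online algorithm for the sorting buffer problem
  has competitive ratio~$\Omega(\sqrt{\log k})$.
\end{theorem}

\noindent{\bf Proof.} Let
\[
R=\lfloor \tfrac12\log_2 k\rfloor,\qquad q=\lfloor\sqrt R\rfloor,
\qquad \ell=\lceil\log_2 R\rceil,\qquad V=4k/R .
\]
We take~$k$ so large that~$q\ge24$, $\ell q\le R/2$, and
$q2^R\le V\le k/2$. We prove a lower bound of~$q/31$, even if the
algorithm has up to~$q$ servers and the offline schedule has only one.

The input is built in~$T$ rounds. In each round, the adversary sends
a \emph{block} of~$2^j$ items of one color, for
some~$j\in\{0,\dots,R-1\}$. We call~$j$ the \emph{level} of the
block. The level of a color is the level of its latest block. Each
color that has appeared is \emph{parked}, \emph{waiting}, or
\emph{retired}, and we call it \emph{live} unless it is retired.

Let~$P_j$ be~$2^j$ times the number of parked colors of level~$j$, and
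let~$W_j$ be~$2^j$ times the number of waiting colors of level~$j$. We
put~$W_j=0$ for~$j<0$. Level~$j$ is \emph{open} if
\begin{equation}\label{eq:open}
  P_j\le V\qquad\text{and}\qquad W_{j-\ell+1}+\dots+W_j\le V .
\end{equation}

\begin{center}
  \begin{minipage}{\textwidth}
    \rule{\textwidth}{0.5pt}\\
    {\bf One round of the adversary.}
    \begin{enumerate}
    \item[(i)] Choose any open level~$j$. Among the waiting colors of
      level at most~$j-\ell$, let~$c$ be one of highest level. If
      there is none, let~$c$ be a new color. Send~$2^j$ items of
      color~$c$. Now~$c$ is parked and has level~$j$.
    \item[(ii)] Let the algorithm act until it has made room for the
      next item. A parked color becomes waiting if the algorithm has
      served at least one item of its latest block and the color is
      now on none of its servers.
    \item[(iii)] While~$\sum_i W_i>qV$, retire a waiting color of
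      highest level.
    \end{enumerate}
    \rule[1ex]{\textwidth}{0.5pt}
  \end{minipage}
\end{center}

We first check that the adversary never gets stuck.

\begin{lemma}\label{lem:open}
  At the start of every round, $\sum_j P_j\le k+V$, and some level is
  open.
\end{lemma}
\begin{proof}
  A parked color either has its entire latest block in the algorithm's
  buffer, or is on one of the algorithm's servers. Hence
  $\sum_jP_j\le k+q2^R\le k+V\le 3k/2$, and fewer than~$3R/8$ levels
  violate the first condition in~\eqref{eq:open}. Each~$W_i$ occurs in
  the second condition of at most~$\ell$ levels,
  and~$\sum_iW_i\le qV$. So at most~$\ell q\le R/2$ levels violate the
  second condition.
\end{proof}

\begin{lemma}\label{lem:alg}
  The algorithm pays at least~$T$.
\end{lemma}
\begin{proof}
  Consider a block of color~$c$. Take the period that begins when~$c$
  last became waiting before this block, or at the start of the input
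  if~$c$ is new, and ends when the algorithm first serves an item of
  the block. At its beginning, $c$ is on no server. So the period
  contains a switch to~$c$. The periods of different blocks of
  color~$c$ are disjoint.
\end{proof}

The next lemma is the heart of the proof. It shows that the average
color is used for~$\Omega(q)$ blocks, whatever the algorithm does.

\begin{lemma}\label{lem:colors}
  The sequence contains at most~$7T/q+6V$ colors.
\end{lemma}
\begin{proof}
  The sum~$P_j+W_j$ grows only when a block of level~$j$ is sent. It
  then grows by~$2^j\le V$, and level~$j$ is open just before. Hence
  $P_j+W_j\le3V$ at all times, and there are at most
  \begin{equation}\label{eq:live}
    \sum_{i\ge j}3V/2^i\ \le\ 6V/2^j
  \end{equation}
  live colors of level at least~$j$. In particular, at most~$6V$
  colors are live at the end.

  To count the retired colors, let~$\rho(j)=(W_0+\dots+W_j)/V$. Define
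  the potential~$\Phi$ as the sum of~$\rho(j_c)$ over all live
  colors~$c$, where~$j_c$ is the level of~$c$. It starts at zero and is
  never negative.

  In step~(i), suppose that a waiting color of level~$i$ moves to
  level~$j$. By the choice of this color, no waiting color has its
  level in~$\{i+1,\dots,j-\ell\}$. Since~$j$ is open,
  $\rho(j)-\rho(i)\le1$. If the color is new, then~$\rho(j)\le1$ for
  the same reason. No value of~$\rho$ increases in this step, so~$\Phi$
  grows by at most~$1$.

  In step~(ii), suppose that a color of level~$j$ becomes waiting. This
  raises~$\rho(i)$ by~$2^j/V$ for all~$i\ge j$. By~\eqref{eq:live},
  $\Phi$ grows by at most~$6$. This happens at most once per block.

  In step~(iii), the retired color has the highest level among the
  waiting colors. So its term in~$\Phi$ equals~$\sum_iW_i/V>q$. This
  term disappears, and no other term grows.

  The total increase of~$\Phi$ is at most~$7T$, so at most~$7T/q$
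  colors are retired.
\end{proof}

An offline schedule would like to serve each color just once, when it
is retired. It creates the space for this by serving a few blocks
early. Let~$\epsilon=24/q\le1$. We call a block parked if it is the
latest block of a parked color.

\begin{lemma}\label{lem:early}
  There is a set of at most~$\epsilon T$ \emph{early} blocks with the
  following property. If~$p$ blocks of some level are parked at the
  start of some round, then at least~$\lfloor\epsilon p\rfloor$ of them
  are early.
\end{lemma}
\begin{proof}
  Consider the blocks of one level. Each is parked at the start of a
  set of consecutive rounds. So the incidence matrix of rounds and
  blocks has consecutive ones in every column, and such a matrix is
  totally unimodular~\cite[Section~19.3]{Sch86}. Take a variable
  in~$[0,1]$ for each block and, for each round, the covering
  constraint from the statement. The right-hand sides are integers, and
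  setting all variables to~$\epsilon$ is feasible. Hence there is an
  integral solution whose sum is no larger.
\end{proof}

The offline schedule works as follows. At the end of a round, it
switches to the color of the block just sent if this block is early,
and to each color retired in this round. At the end of the input, it
switches to each live color. Every switch serves all buffered items of
that color.

\begin{lemma}\label{lem:feasible}
  This schedule always holds fewer than~$k$ items.
\end{lemma}
\begin{proof}
  The levels of successive blocks of a color differ by at least~$\ell$.
  So for a color of level~$j$, all blocks before the latest one contain
  at most~$2^{j-\ell+1}\le(2/R)2^j$ items in total. At the start of a
  round, the schedule therefore holds
  \begin{itemize}
  \item at most~$2\sum_jW_j\le 2qV$ items of waiting colors,
  \item at most~$(2/R)\sum_jP_j\le3k/R<V$ items from earlier blocks of
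    parked colors, and
  \item at most~$\sum_j\big((1-\epsilon)P_j+2^j\big)\le(1-\epsilon)k+2V$
    items from parked blocks.
  \end{itemize}
  Here we used Lemmas~\ref{lem:open} and~\ref{lem:early}. At most~$V$
  items arrive during the round. Since~$V\le4k/q^2$, the total is less
  than
  \[
  (1-\epsilon)k+(2q+4)V\ \le\ (1-\epsilon)k+6qV\ \le\
  (1-\epsilon)k+24k/q\ =\ k.\qedhere
  \]
\end{proof}

The schedule makes one switch per color and one per early block. By
Lemmas~\ref{lem:colors} and~\ref{lem:early}, $\opt\le31T/q+6V$. The
algorithm pays at least~$T$, and~$T$ can be arbitrarily large. So its
competitive ratio is at least~$q/31$, which proves
Theorem~\ref{thm:lower}.\hfill$\square$

\medskip

The bound carries over to any number of servers.

\begin{theorem}\label{thm:lower-m}
  For all~$m$ and~$k$, every deterministic online algorithm for the
  generalized problem has competitive ratio~$\Omega(m+\sqrt{\log k})$.
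\end{theorem}
\begin{proof}
  A lower bound of~$m$ follows from the standard argument for
  paging~\cite{ST85}. Use~$m+1$ colors, and send~$T$ blocks of~$k$
  items. Each block has a color that is on none of the algorithm's
  servers when the block starts. The algorithm must switch during every
  block. When an offline schedule needs to switch, it can give up a
  color that does not occur in the next~$m-1$ blocks. So it pays at
  most~$m+\lceil T/m\rceil$.

  This proves the theorem if~$m>q$ or if~$k$ is bounded by a constant.
  Otherwise, the proof of Theorem~\ref{thm:lower} applies, since it
  allows the algorithm~$q$ servers.
\end{proof}

\section{An optimal algorithm for multiple servers}
\label{sec:upper}

Our algorithm serves an arriving item at once if its color is on a
server. The buffered items of one color form a \emph{pile}. A pile
grows until it is served as a whole, and the next item of that color
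that has to wait starts a new pile.

There are two ways to serve a pile. To \emph{fetch} a color, we give it
to the next server in cyclic order. Thus the servers carry the last~$m$
colors that were fetched. To \emph{flush} a color, we switch a server
to it and immediately back. Flushing a color without a pile does
nothing. Either operation costs at most two.

Let~$H=1+\frac12+\dots+\frac1k$ and~$\delta=1/(8\sqrt H)$. As long as
the buffer contains~$k$ items, the algorithm performs the following
\emph{step}. After time~$n$, it flushes all remaining piles.

\begin{center}
  \begin{minipage}{\textwidth}
    \rule{\textwidth}{0.5pt}\\
    {\bf Fetch and Flush.}
    \begin{enumerate}
    \item[(i)] Give a charge of~$1/k$ to every item in the buffer. Let
      $n_1\ge n_2\ge\cdots$ be the sizes of the piles, padded with
      zeros. The first~$2m$ piles are the \emph{top} piles.
      Let~$v=n_1+\dots+n_{2m}$.
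    \item[(ii)] If~$v\ge\delta k$, this is a \emph{fetch step}. Fetch
      the color of the largest pile. The fetch steps are grouped into
      consecutive \emph{phases} of~$m$ steps. The \emph{key step} of a
      phase is one in which the fetched pile was smallest. If a phase
      has just been completed, flush the colors of the piles that were
      top piles in its key step.
    \item[(iii)] If~$v<\delta k$, this is a \emph{batch step}. If no
      color is marked, start a new \emph{batch}: choose~$r>8m$
      with~$rn_r\ge k/(2H)$ and mark the colors of the~$r$ largest
      piles. Then flush one marked color and unmark it.
    \item[(iv)] Flush every pile whose items have total charge at
      least~$1$.
    \end{enumerate}
    \rule[1ex]{\textwidth}{0.5pt}
  \end{minipage}
\end{center}

The number~$r$ in~(iii) exists. The~$8m$ largest piles contain at
most~$4v<k/2$ items, so the others contain more than~$k/2$. This would
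be impossible if~$n_r<k/(2Hr)$ held for all~$r>8m$. Colors are unmarked
only in~(iii), so a complete batch consists of exactly~$r$ batch steps.
A batch step may serve nothing, but the first step of a batch always
serves a pile. Hence the algorithm eventually makes room.

\begin{theorem}\label{thm:upper}
  Fetch and Flush pays at most~$O(m+\sqrt{\log k})\cdot\opt$.
\end{theorem}

Let~$N$ be the number of steps. Each step serves at most one pile
directly. The ends of the phases add at most two piles per fetch step.
Rule~(iv) adds at most~$N$ piles, since each step distributes a total
charge of~$1$. So at most~$4N$ piles are served during the steps, and
the algorithm pays at most~$8N+2C$. It remains to bound~$N$.

\paragraph{Comparing with the optimum.}
We may assume that $\opt$ serves an item as soon as its color is on a
server. A \emph{stay} is the period from a switch of $\opt$ to the
next switch of the same server, if there is one. There are $\opt$ many
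stays. For a step at time~$t$, we compare our buffer at the start of
the step with the state of $\opt$ at the end of time~$t$. We then
hold~$k$ items, and $\opt$ holds fewer.

An item in our buffer is \emph{stale} if $\opt$ has served it in a stay
that has already ended. The other items that we hold and $\opt$ does
not have colors that are on the servers of $\opt$. So they lie in at
most~$m$ piles.

Consider a stay on color~$c$ that ends at time~$e$. At most one pile of
color~$c$ starts at or before time~$e$ and is not served before
time~$e$. We call it the \emph{pile of the stay}. Finally, a step is
\emph{paid} if our buffer contains at least~$\delta k$ stale items.

\begin{lemma}\label{lem:paid}
  At most $\opt$ piles contain a stale item in some step, and there are
  at most~$2\,\opt/\delta$ paid steps.
\end{lemma}
\begin{proof}
  A pile that contains a stale item is the pile of the stay that served
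  this item. By rule~(iv), every pile receives a total charge of less
  than~$2$. A paid step gives a charge of at least~$\delta$ to stale
  items.
\end{proof}

To account for the other steps, we follow certain sets of items. A
\emph{sample} is a set of items from one pile. Suppose that, in some
step, the color of a sample is on no server of $\opt$. We say that the
sample is \emph{kept} if $\opt$ holds all of its items. Otherwise it is
\emph{lost}, and we \emph{blame} a stay that served one of its items.
This stay has ended, and it did not end before the pile started. Lost
samples will be counted through blame, and kept samples through the
following observation.

\begin{observation}\label{obs:active}
  Suppose that some steps are given weights~$w>0$, and that $\opt$
  makes at least~$w$ switches after a step of weight~$w$. Call such a
  step \emph{active} as long as $\opt$ has made fewer than~$w$ switches
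  since. If in every weighted step at most~$A$ earlier ones are active,
  then the weights sum to at most~$(A+1)\opt$.
\end{observation}

Indeed, just before any switch at most~$A+1$ steps are active, because
all of them were active in the latest one. A step of weight~$w$ is
active just before at least~$w$ switches.

\paragraph{Batch steps.}
A batch creates many items that $\opt$ holds and we do not. If there
are few stale items, then $\opt$ has little room for them.

\begin{lemma}\label{lem:batch}
  There are~$O(\sqrt H)\cdot\opt$ batch steps.
\end{lemma}
\begin{proof}
  An incomplete last batch has at most~$C\le\opt$ steps. Consider a
  complete batch with~$r$ steps. If all steps after the
  first~$\lfloor r/2\rfloor$ are paid, then at least half of its steps
  are paid. By Lemma~\ref{lem:paid}, such batches have at
  most~$32\sqrt H\,\opt$ steps in total.

  In every other complete batch, fix an unpaid step after the
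  first~$\lfloor r/2\rfloor$, and call it the \emph{test step}. In this
  step we hold fewer than~$\delta k$ stale items, and at
  most~$v<\delta k$ further items that $\opt$ has served. Therefore
  \begin{equation}\label{eq:slack}
    \text{$\opt$ holds fewer than $2\delta k$ items that we do not hold.}
  \end{equation}
  For each of the first~$\lfloor r/2\rfloor$ colors flushed in the
  batch, take as a sample the items that its pile contained when the
  color was marked. Each sample has at least~$k/(2Hr)$ items, and we
  have served all of them before the test step. A pile is sampled in at
  most one batch. At least~$\lfloor r/2\rfloor-m\ge r/4$ samples have a
  color that is on no server of $\opt$ in the test step. So at
  least~$r/8$ are lost or at least~$r/8$ are kept.

  A stay that ends at time~$e$ is blamed at most twice. Either the
  sample comes from the pile of the stay, or its pile was served before
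  time~$e$. In the latter case, the sample belongs to the one batch that
  is in progress at the beginning of time~$e$. Hence the batches with at
  least~$r/8$ lost samples have at most~$16\,\opt$ steps in total.

  In the remaining batches, give the test step weight~$r/16$. The
  optimum still has to switch to the color of each kept sample. While
  the test step is active, $\opt$ holds more than~$r/16$ of its samples,
  and thus more than~$k/(32H)$ of their items. By~\eqref{eq:slack}, in
  any test step at most~$64\delta H=8\sqrt H$ earlier ones are active.
  By Observation~\ref{obs:active}, these batches have at
  most~$16(8\sqrt H+1)\opt$ steps in total.
\end{proof}

\paragraph{Fetch steps.}
Let~$s_i$ be the size of the pile fetched in the key step of the
$i$-th complete phase. The phase is \emph{rising} if~$i\ge2$
and~$s_i>2s_{i-1}$. An \emph{epoch} begins with the key step of a phase
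that is not rising. It lasts until just before the next such key step,
or until the end of the input.

For an epoch, let~$s$ and~$v$ be the values of~$n_1$ and~$v$ in its
first step, and let~$j=v/s$. Then~$1\le j\le2m$. In this first step,
every pile that is not a top pile has at most~$v/(2m)$ items. We show
that an epoch has roughly~$O(mj)$ fetch steps, and that it either
consists of paid steps or accounts for~$\Omega(j)$ switches of $\opt$.

\begin{lemma}\label{lem:length}
  An epoch in which~$Z$ piles are served has at most~$9mj+Z/64$ fetch
  steps.
\end{lemma}
\begin{proof}
  Suppose that the epoch contains the key steps of~$d$ rising phases.
  Then it has at most~$(d+2)m$ fetch steps. In its last key step, some
  pile has at least~$2^ds$ items. At most~$s$ of them were present in
  the first step. The buffer is full in both steps, so the number of new
  items in it equals the number of old items that were served in
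  between. This number is at most~$v+Zv/(2m)$. Hence
  \[
  2^d\ \le\ 1+j+\frac{jZ}{2m}\ \le\ 2j\Big(1+\frac{Z}{2m}\Big).
  \]
  We have~$\log_2(2j)\le2j$, and~$\log_2(1+x)\le5+x/32$ for
  all~$x\ge0$. So~$d\le2j+5+Z/(64m)$, and the claim follows
  from~$j\ge1$.
\end{proof}

\begin{lemma}\label{lem:epochs}
  The sum of~$j$ over all epochs that contain an unpaid step
  is~$O(\opt)$.
\end{lemma}
\begin{proof}
  For the first epoch, $j\le C\le\opt$. Consider the first step of any
  later epoch that contains an unpaid step.

  \medskip\noindent{\em Case 1: There are at least~$2v$ stale items
    outside the top piles.} In the unpaid step, fewer
  than~$\delta k\le v$ of them are left. So during the epoch we serve
  more than~$v$ of them, and they lie in at least~$2m\ge j$ piles. By
  Lemma~\ref{lem:paid}, the sum of~$j$ over these epochs is at
  most~$\opt$.

  \medskip\noindent{\em Case 2: There are fewer than~$2v$ stale items
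    outside the top piles.} The optimum has served at
  most~$m\cdot v/(2m)$ other items outside the top piles. Hence
  \begin{equation}\label{eq:hold}
    \text{$\opt$ holds more than $k-4v$ items of our piles outside the top.}
  \end{equation}
  In particular, it holds fewer than~$4v$ items that we do not hold.

  We take at most~$3m$ samples, all of different colors. For each top
  pile, we take its present items. For each of the~$m$ colors on our
  servers, we take the pile that was served when this color was fetched.
  These fetches belong to the current or the previous phase. The current
  phase is not rising, so each of these~$m$ samples has at least~$s/2$
  items.

  We serve all samples by the end of the current phase. A pile is
  sampled in at most two key steps. Indeed, a pile that is sampled as a
  top pile is served before its phase ends, and a fetched color leaves
  its server during the next phase.

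  Let the \emph{value} of a sample be the minimum of its size and~$s/2$.
  The total value is at least~$v/2+ms/2$. After discarding the samples
  whose color is on a server of $\opt$, a value of at least~$v/2$
  remains. So the lost samples or the kept samples have total value at
  least~$v/4$, and then there are at least~$j/2$ samples of that kind.

  A stay that ends at time~$e$ is blamed at most four times. The sample
  comes either from the pile of the stay, or from the one fetch that
  keeps this color on our servers at the beginning of time~$e$. Each of
  these two piles is sampled at most twice. So the sum of~$j$ over the
  epochs in which the lost samples have value at least~$v/4$ is at
  most~$8\,\opt$.

  In each remaining epoch, give the first step weight~$j/4$. The optimum
  still has to switch to at least~$j/2$ colors of kept samples. While
  the step is active, $\opt$ holds kept samples of value more
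  than~$v/4-(j/4)(s/2)=v/8$. Now fix one weighted step, in which the top
  piles have~$v'$ items, and consider the earlier weighted steps that
  are still active. We have served all their samples, and each item lies
  in at most two of these samples. The optimum holds fewer than~$4v'$
  items that we do not hold. Thus
  \begin{equation}\label{eq:sum}
    \sum_{\text{active}} v\ <\ 8\cdot2\cdot4v'\ =\ 64v'.
  \end{equation}

  Next, we show that each term of this sum is large. Take one active
  step and the items that~\eqref{eq:hold} provides for it. They include
  at most~$v/(2m)$ items of any color. Ignore the colors to which $\opt$
  has switched since, of which there are fewer than~$j/4\le m/2$. Ignore
  also the at most~$3m$ colors sampled in the fixed step. More
  than~$k-4v-7v/4>k-6v$ of the items remain, and $\opt$ still holds
  them. In addition, it holds at least~$v'/4$ items from the kept samples
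  of the fixed step. So~$v'/4<6v$, that is,~$v>v'/24$.

  Together with~\eqref{eq:sum}, this shows that fewer than~$64\cdot24$
  earlier steps are active. Observation~\ref{obs:active} completes the
  proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Fewer than~$m$ fetch steps lie outside all epochs. An epoch without an
  unpaid step consists of paid steps, which are counted in
  Lemma~\ref{lem:paid}. At most~$4N$ piles are served in all epochs
  together. So by Lemmas~\ref{lem:length} and~\ref{lem:epochs}, the
  other epochs have at most~$O(m)\cdot\opt+4N/64$ fetch steps. Adding
  the batch steps from Lemma~\ref{lem:batch}, we get
  \[
  N\ \le\ O(m+\sqrt H)\cdot\opt+N/16 .
  \]
  Since~$H\le1+\ln k$ and the algorithm pays at most~$8N+2C$, the
  theorem follows.
\end{proof}

\section{Open problems}
\label{sec:open}

Theorems~\ref{thm:lower-m} and~\ref{thm:upper} determine the
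deterministic competitive ratio up to a constant factor, which we did
not try to optimize. Paging has ratio exactly~$m$. Can the generalized
problem be solved with ratio~$m+O(\sqrt{\log k})$?

Our analysis uses in several places that all switches cost the same. If
the cost of a switch depends on the new color, we do not know whether
the ratio for~$m$ servers is still within a constant factor of~$m$ plus
the ratio for one server.

\end{document}
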